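\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[Sharp Time Growth for Wave Equation]{Sharp Time Growth for Wave Equation\\ on $ax+b$ Groups and Damek--Ricci Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $G$ be an $ax+b$ group or a Damek--Ricci space of dimension $n+1$, with its right Haar measure, and let $L$ be the distinguished Laplacian on $G$. We prove that for $1<p<\infty$ and $\alpha\ge n|1/p-1/2|$,
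\[
\big\|(\Id+L)^{-\alpha/2}\cos(t\sqrt L)\big\|_{L^p\to L^p}\sim(1+|t|)^{|1/p-1/2|}.
\]
This halves the exponent in the estimates of M\"uller--Thiele, M\"uller--Vallarino, Wang--Yan and Wang--Yan--Zhang. We also show that the weak type $(1,1)$ norm is comparable to $(1+|t|)^{1/2}$ when $\alpha>n/2$, and grows at least linearly when $\alpha=n/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fv\oplus\fz$ be a Lie algebra of Heisenberg type with centre $\fz\neq\{0\}$, where $\fv=\{0\}$ is allowed. Let $N$ be the corresponding group, with product $(X,Z)(X',Z')=(X+X',Z+Z'+\frac12[X,X'])$ and dilations $e^s\circ(X,Z)=(e^{s/2}X,e^sZ)$. Put
\[
n=\dim\fv+\dim\fz,\qquad Q=\tfrac12\dim\fv+\dim\fz .
\]
We work on the group $G=\R\ltimes N$ with product
\[
(s,y)(s',y')=\big(s+s',\,y\,(e^s\circ y')\big).
\]
For $\fv=\{0\}$ this is the $ax+b$ group $\R_+\ltimes\R^n$ in the coordinate $s=\log x$. Otherwise it is a Damek--Ricci space. All norms on $G$ refer to the right Haar measure $d\rho=ds\,dy$.

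Let $Y_0=\partial_s,Y_1,\dots,Y_n$ be the standard orthonormal left-invariant frame. The distinguished Laplacian is
\begin{equation}\label{L}
L=-\sum_{j=0}^nY_j^2=-\partial_s^2+V(s),\qquad V(s)=e^s\cL_1+e^{2s}\cL_2,
\end{equation}
where $\cL_1\ge 0$ is the sub-Laplacian of $N$ and $\cL_2\geq0$ is the Laplacian of $\fz$. The operator $\cL_1$ is omitted throughout if $\fv=\{0\}$. We write
\[
\Lambda=(\Id+L)^{1/2},\qquad \|f\|_{L^p_\alpha}=\|\Lambda^\alpha f\|_p,\qquad \gamma_p=\Big|\frac1p-\frac12\Big| .
\]

The wave equation $\partial_t^2u+Lu=0$ with data $(f_0,f_1)$ is solved by $u=\cos(t\sqrt L)f_0+L^{-1/2}\sin(t\sqrt L)f_1$. We ask for which exponents
\begin{equation}\label{est}
\|u(t,\cdot)\|_p\le C\Big((1+|t|)^{\beta_0}\|f_0\|_{L^p_{\alpha_0}}+(1+|t|)^{\beta_1}\|f_1\|_{L^p_{\alpha_1}}\Big),\qquad t\in\R .
\end{equation}
M\"uller and Thiele \cite{MT} on $ax+b$ groups, and M\"uller and Vallarino \cite{MV} on Damek--Ricci spaces, proved \eqref{est} for $1\le p<\infty$ with
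\[
\beta_0=2\gamma_p,\qquad\beta_1=1,\qquad\alpha_0>n\gamma_p,\qquad\alpha_1>n\gamma_p-1 .
\]
For $1<p<\infty$, Wang and Yan \cite{WY} on $ax+b$ groups, and Wang, Yan and Zhang \cite{WYZ} on Damek--Ricci spaces, reached the endpoints $\alpha_0=n\gamma_p$, $\alpha_1=n\gamma_p-1$ with the same $\beta_0,\beta_1$. They also showed that these Sobolev indices cannot be lowered. On $ax+b$ groups, $\beta_1=1$ is optimal \cite{WY}, and so is $\beta_0=1$ when $p=1$ \cite{AKRZ}. In \cite{WYZ} it is suggested that $2\gamma_p$ be read as $(\nu-1)\gamma_p$, where $\nu=3$ is the dimension at infinity.

Our main result shows that the true exponent is half as large.

\begin{theorem}\label{main}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] For every $\alpha\ge n\gamma_p$ there are $c,C>0$ such that for all $t\in\R$,
\[
c\,(1+|t|)^{\gamma_p}\le\|\cos(t\sqrt L)\|_{L^p_\alpha\to L^p}\le C\,(1+|t|)^{\gamma_p}.
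\]
\item[(ii)] Estimate \eqref{est} holds if and only if
\[
\alpha_0\ge n\gamma_p,\qquad\alpha_1\ge n\gamma_p-1,\qquad\beta_0\ge\gamma_p,\qquad\beta_1\ge1 .
\]
\end{enumerate}
\end{theorem}

In $\R^{n+1}$ the corresponding exponent is $n\gamma_p$ \cite{Mi,Pe}. So in every dimension the growth on $G$ is that of the Euclidean plane.

Theorem \ref{main} suggests a weak type $(1,1)$ bound with growth $|t|^{1/2}$. On $ax+b$ groups, Wang and Yan \cite{WY2} recently proved \eqref{est} for $p=1$, $\alpha_0=n/2$, $\alpha_1=n/2-1$ and $\beta_0=\beta_1=1$, with $L^{1,\infty}$ on the left. Their example for the sharpness of the linear growth uses the sine term. For the cosine term, the answer depends on the regularity.

\begin{theorem}\label{weak}
Let $T=\Lambda^{-\alpha}\cos(t\sqrt L)$.
\begin{enumerate}
\item[(i)] If $\alpha>n/2$, then $\|T\|_{L^1\to L^{1,\infty}}\sim(1+|t|)^{1/2}$ for all $t\in\R$.
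\item[(ii)] If $\alpha=n/2$, then $\|T\|_{L^1\to L^{1,\infty}}\ge c\,|t|$ for all large $|t|$.
\end{enumerate}
\end{theorem}

By \cite{WY2}, the bound in (ii) is sharp on $ax+b$ groups. We do not prove a matching upper bound in (ii) when $\fv\ne\{0\}$.

Part (ii) shows that the endpoint case of Theorem \ref{main} cannot be reached by interpolating with a weak type bound. We instead cut $G$ into horizontal slabs of unit height. The piece of the propagator between two slabs is bounded on $L^p$ uniformly in $t$. To see this we factor it through spherical means, an idea taken from \cite{WY,WYZ} and going back to Peral \cite{Pe} and Tao \cite{Ta}.

Each slab interacts with about $|t|$ others, and the new point is that these pieces are almost orthogonal. A wave going from height $b$ to height $a$ in time $t$ either travels almost vertically or turns at height $(a+b+t)/2$. In the second case the ratio of its horizontal and total frequencies is determined by $a+b+t$. We prove this with the classical method of weighted null energies, and then sum the pieces by a square function estimate. The joint calculus of $\cL_1$ and $\cL_2$ has been used before for Riesz transforms; see \cite{LM}.

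For the lower bound we superpose about $|t|$ waves, with random signs, that arrive in one slab at the same time.

Section \ref{s2} collects the tools, and Section \ref{s3} treats the localized propagators. Sections \ref{s4} and \ref{s5} prove the two directions of Theorem \ref{main}, and Section \ref{s6} proves Theorem \ref{weak}. We assume $t\ge0$ from now on. Implicit constants never depend on $t$ or on the slabs.

\section{Preliminaries}\label{s2}

Fix an even function $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{a\in\Z}\chi(s-a)=1$. We write $\chi_a$ for $\chi(s-a)$ and for multiplication by it. The class $S^\sigma$ consists of the smooth functions on $\R$ with $|m^{(j)}(\lambda)|\le C_j(1+|\lambda|)^{\sigma-j}$ for all $j$.

\subsection{Spherical analysis}
For the following facts see \cite{ADY,MV} and \cite[Sections 2 and 3]{WYZ}. The distance between $g=(s,y)$ and $g'=(s',y')$ is given by
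\begin{equation}\label{dist}
4e^{s+s'}\cosh^2\frac{d(g,g')}2=\Big(e^s+e^{s'}+\frac{|X|^2}4\Big)^2+|Z|^2,\qquad(X,Z)=y'^{-1}y .
\end{equation}
We have $|s-s'|\le d(g,g')$, and waves propagate with speed at most one.

Let $g(r,\omega)$ be the geodesic from the identity $e$ with initial velocity $\omega=(\omega_0,\omega_\fv,\omega_\fz)\in\Sn$. Its first coordinate $s=s(r,\omega)$ satisfies
\begin{equation}\label{height}
e^{s}=\frac{1-\tanh^2(r/2)}{(1-\omega_0\tanh(r/2))^2+|\omega_\fz|^2\tanh^2(r/2)} .
\end{equation}
In these coordinates $d\rho=e^{Qs}A(r)\,dr\,d\omega$, where $A(r)=(2\sinh\frac r2)^{\dim\fv}(\sinh r)^{\dim\fz}$.

Let $\nu_r$ be the image of the measure $A(r)^{1/2}e^{Qs(r,\omega)/2}d\omega$ under $\omega\mapsto g(r,\omega)$. Put
\[
M_rf(g)=\int_Gf(gg')\,d\nu_r(g'),\qquad\psi_\lambda(r)=\int_Ge^{i\lambda s}\,d\nu_r .
\]
Then $\psi_\lambda(r)$ is $|\Sn|A(r)^{1/2}$ times the elementary spherical function. It is even in $\lambda$, and $M_r=\psi_{\sqrt L}(r)$. For even $F$ we have $F(\sqrt L)=\int_0^\infty w_F(r)M_r\,dr$, and this operator has the kernel
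\begin{equation}\label{ker}
e^{-Q(s+s')/2}\,(A^{-1/2}w_F)(d(g,g')),\qquad w_F(r)=C\int_\R F(\lambda)\psi_\lambda(r)|\bc(\lambda)|^{-2}d\lambda .
\end{equation}
Here $\bc(\lambda)$ is a positive multiple of
\[
\frac{2^{-2i\lambda}\,\Gamma(2i\lambda)}{\Gamma(i\lambda+\frac Q2)\,\Gamma(i\lambda+\frac{\dim\fv}4+\frac12)} .
\]
By Stirling's formula, $\lambda\bc(\lambda)\in S^{1-n/2}$ and $(\lambda\bc(\lambda))^{-1}\in S^{n/2-1}$. Moreover, for some $c_0>0$, the difference $\bc(\lambda)^{-1}-c_0(i\lambda)^{n/2}$ obeys the estimates of $S^{n/2-1}$ on $|\lambda|\ge1$.

The Harish-Chandra expansion reads
\begin{equation}\label{HC}
\psi_\lambda(r)=\bc(\lambda)e^{i\lambda r}h_r(\lambda)+\bc(-\lambda)e^{-i\lambda r}h_r(-\lambda),
\end{equation}
where $h_r(\lambda)=1+\sum_{j\ge1}\Gamma_j(\lambda)e^{-jr}$. The functions $e^{\pm i\lambda r}h_r(\pm\lambda)$ solve an equation $-v''+q(r)v=\lambda^2v$. The $S^{-1}$ seminorms of $\Gamma_j$ grow at most polynomially in $j$ (see Lemma 2.1 in each of \cite{APV1,APV2}). Hence $h_r-1$ and $\partial_rh_r$ are bounded in $S^{-1}$ for $r\ge1$.

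\begin{lemma}\label{mass}
If $r\ge1$ and $I$ is a unit interval, then $\nu_r(\{s\in I\})\lesssim1$. In particular, $\|M_r\|_{1\to1}\lesssim r$.
\end{lemma}

\begin{proof}
Choose $\phi\ge\mathbf 1_{[-1,1]}$ with $\widehat\phi\in C_c^\infty$, and let $s_0\in I$. By \eqref{HC}, on the support of $\widehat\phi$ we have $\psi_\lambda(r)=B_r\lambda^{-1}\sin\lambda r+O(1)$ with $B_r=O(1)$. Therefore
\begin{align*}
\int\phi(s-s_0)\,d\nu_r&=\frac1{2\pi}\int\widehat\phi(\lambda)e^{-i\lambda s_0}\psi_\lambda(r)\,d\lambda\\
&=\frac{B_r}2\int_{-r}^r\phi(s-s_0)\,ds+O(1)=O(1).
\end{align*}
The last assertion follows because $|s|\le r$ on the support of $\nu_r$.
\end{proof}

The next lemma is an exact form of the factorization in \cite{WY,WYZ}.

\begin{lemma}\label{fact}
For $t\ge1$ there are even symbols $m_0\in S^{n/2}$ and $m_1\in S^{n/2-1}$, bounded uniformly in $t$, such that
\[
\cos(t\sqrt L)=M_t\,m_0(\sqrt L)+(\partial_tM_t)\,m_1(\sqrt L).
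\]
\end{lemma}

\begin{proof}
The Wronskian of the two solutions $e^{\pm i\lambda r}h_r(\pm\lambda)$ is constant, and can be computed at infinity. So the Wronskian of \eqref{HC} with $e^{-i\lambda r}h_r(-\lambda)$ at $r=t$ gives
\[
2i\lambda\bc(\lambda)\,e^{i\lambda t}=\psi_\lambda(t)\big(i\lambda h_t(-\lambda)-\partial_th_t(-\lambda)\big)+\psi'_\lambda(t)\,h_t(-\lambda).
\]
Divide by $2i\lambda\bc(\lambda)$ and take even parts in $\lambda$.
\end{proof}

\subsection{Spectral multipliers}
The operators $\cL_1$ and $\cL_2$ commute strongly on $L^2(N)$. In their joint spectral decomposition, \eqref{L} becomes the direct integral of the Schr\"odinger operators
\begin{equation}\label{H}
H=-\partial_s^2+\mu_1e^s+\mu_2e^{2s},\qquad\mu_1\ge0,\quad\mu_2>0 .
\end{equation}
Indeed, this direct integral is a self-adjoint extension of $L|_{C_c^\infty}$, which is essentially self-adjoint. In particular $L,\cL_1,\cL_2$ commute strongly.

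Each of the three operators satisfies a Mikhlin theorem: for $1<q<\infty$, the $L^q$ operator norm of a function $F$ of it is controlled by finitely many of the numbers $\sup_{x>0}|x^jF^{(j)}(x)|$. See \cite{HS,Va} for $L$ and \cite{Ch1} for $\cL_1$. This implies the following known joint theorem; cf.\ \cite[Section 3.1]{Wr}.

\begin{lemma}\label{marc}
For $1<q<\infty$ there is $k$ such that
\[
\|F(L,\cL_1,\cL_2)\|_{q\to q}\lesssim\max_{|\beta|\le k}\ \sup_{x\in(0,\infty)^3}|x^\beta\partial^\beta F(x)| .
\]
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(1/2,2)$ with $\sum_j\phi(2^{-j}x)^2=1$. A Fourier expansion on each dyadic box gives
\[
F(x)=\sum_{l,j\in\Z^3}c_{j,l}\prod_\iota\exp(i\,l_\iota2^{-j_\iota}x_\iota)\,\phi(2^{-j_\iota}x_\iota)^2,
\]
where $c_{j,l}$ decays in $l$, uniformly in $j$, as fast as $k$ permits. Apply the Mikhlin theorems with independent random signs in each variable, and then Khintchine's inequality. This bounds the square function over $j$ of the multipliers $\prod_\iota\exp(i\,l_\iota2^{-j_\iota}x_\iota)\phi(2^{-j_\iota}x_\iota)$ on $L^q$ and $L^{q'}$ by a fixed power of $1+|l|$. The lemma follows by duality and the Cauchy--Schwarz inequality.
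\end{proof}

\subsection{Sobolev spaces}
For $1<q<\infty$ the spaces $L^q_\sigma$ form a complex interpolation scale, and $\|f\|_{L^q_k}\sim\sum_{|J|\le k}\|Y^Jf\|_q$ for integers $k\ge0$ \cite[Section 3]{BPTV}. Let $\zeta\in C_c^\infty(\R)$. By the Leibniz rule, interpolation and duality, multiplication by $\zeta(s-b)$ is bounded on each $L^q_\sigma$, uniformly in $b$. In the same way,
\begin{equation}\label{loc}
\sum_{b\in\Z}\|\zeta(s-b)f\|^q_{L^q_\sigma}\lesssim\|f\|^q_{L^q_\sigma}\qquad(\sigma\ge0).
\end{equation}
By the Mikhlin theorem, an even symbol $m\in S^\tau$ gives a bounded operator $m(\sqrt L):L^q_\sigma\to L^q_{\sigma-\tau}$.

\begin{lemma}\label{interp}
Let $k\in\{0,1\}$ and $1<p<2$. Suppose that a linear operator $R$ satisfies
\[
\|Rf\|_1\le\sum_{|J|\le k}\|Y^Jf\|_1,\qquad\|Rf\|_2\le\|f\|_{L^2_{k-n/2}}
\]
for all $f\in C_c^\infty$ supported in $\{|s|\le3\}$. Then $\|R\chi_0f\|_p\lesssim\|f\|_{L^p_{k-n/p'}}$.
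\end{lemma}

\begin{proof}
Let $\{g_j\}$ be a maximal $\frac12$-separated subset of $\{|s|\le1\}$. Choose $\zeta_j,\tilde\zeta_j\in C_c^\infty(B(g_j,2))$ with uniformly bounded left-invariant derivatives and $\sum_j\zeta_j\tilde\zeta_j=\chi_0$. Identify $G$ with $\R^{n+1}$ and put
\[
\cJ f=\big((\zeta_jf)(g_j\,\cdot)\big)_j,\qquad\cJ'(f_j)_j=\sum_j\tilde\zeta_j\,f_j(g_j^{-1}\,\cdot),
\]
so that $\cJ'\cJ=\chi_0$. The balls have bounded overlap, and the modular function is comparable to $1$ on them. So $\cJ:L^q_\sigma(G)\to\ell^q(L^q_\sigma(\R^{n+1}))$ is bounded for $1<q<\infty$ and integers $\sigma\ge0$, and $\cJ'$ is bounded in the opposite direction. The adjoint of each map has the form of the other. Hence these bounds hold for all real $\sigma$.

The Triebel--Lizorkin space $F^k_{1,2}(\R^{n+1})$ embeds in $W^{k,1}$. Thus $R\cJ'$ maps $\ell^1(F^k_{1,2})$ to $L^1$ and $\ell^2(F^{k-n/2}_{2,2})$ to $L^2$. By \cite{FJ},
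\[
[F^k_{1,2},F^{k-n/2}_{2,2}]_{2/p'}=F_{p,2}^{k-n/p'}=L^p_{k-n/p'}(\R^{n+1}).
\]
Interpolate and compose with $\cJ$.
\end{proof}

\section{Estimates for the localized propagators}\label{s3}

For $t\ge1$ and $a,b\in\Z$, put
\[
U_{a,b}=\chi_a\cos(t\sqrt L)\chi_b .
\]
This operator vanishes unless $|a-b|\le t+2$, and we consider only such pairs.

\begin{proposition}\label{block}
For $1<p<2$ we have $\|U_{a,b}\|_{L^p_{n\gamma_p}\to L^p}\lesssim1$.
\end{proposition}

\begin{proof}
Write $M^{(k)}=\partial_t^kM_t$ for $k=0,1$. The curves $r\mapsto g\,g(r,\omega)$ have unit speed, $|\partial_rs(r,\omega)|\le1$, and $A'(t)/A(t)\lesssim1$. Hence $|M^{(k)}f|\lesssim\sum_{|J|\le k}M_t|Y^Jf|$. By Lemma \ref{mass} and the right invariance of $\rho$, for $f$ supported in $\{|s|\le4\}$,
\begin{equation}\label{Mq}
\|\chi_aM^{(k)}f\|_q\lesssim\sum_{|J|\le k}\|Y^Jf\|_q,\qquad q=1,2 .
\end{equation}

Let $\eta$ be an even Schwartz function with $\eta(0)=1$ and $\widehat\eta$ supported in $[-1,1]$. By \eqref{HC},
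\[
|(1-\eta(\lambda))\,\partial_t^k\psi_\lambda(t)|\lesssim(1+|\lambda|)^{k-n/2}.
\]
If $f$ is supported in $\{|s|\le3\}$, then \eqref{Mq} applies to $\eta(\sqrt L)f$, by finite speed of propagation. Together these give $\|\chi_aM^{(k)}f\|_2\lesssim\|f\|_{L^2_{k-n/2}}$. Lemma \ref{interp} and a left translation now yield
\begin{equation}\label{Mp}
\|\chi_aM^{(k)}\chi_c\|_{L^p_{k-n/p'}\to L^p}\lesssim1\qquad(a,c\in\Z).
\end{equation}

Let $m_k\in S^{n/2-k}$ be as in Lemma \ref{fact}. Write $m_k=\sum_{j\ge0}m_{k,j}$, where $\widehat m_{k,j}=\widehat m_k\sum_{|l|=j}\chi_l$. Away from the origin, $\widehat m_k$ agrees with a Schwartz function. So each $S^{n/2-k}$ seminorm of $m_{k,j}$ is $O((1+j)^{-3})$. Since $n\gamma_p-(n/2-k)=k-n/p'$,
\[
\|m_{k,j}(\sqrt L)\chi_b\|_{L^p_{n\gamma_p}\to L^p_{k-n/p'}}\lesssim(1+j)^{-3}.
\]
By finite speed of propagation,
\[
U_{a,b}=\sum_{k=0}^1\ \sum_{j\ge0}\ \sum_{|c-b|\le j+3}\big(\chi_aM^{(k)}\chi_c\big)\,m_{k,j}(\sqrt L)\chi_b ,
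\]
and \eqref{Mp} completes the proof.
\end{proof}

We now locate the frequencies on which $U_{a,b}$ acts. Define
\[
\ell=\frac{a+b+t}2,\qquad D=t+2-|a-b|,\qquad\Theta=\Lambda^2\,V(\ell)^{-1},
\]
\[
W_{a,b}=\Theta(\Id+\Theta)^{-2}+e^{-D}\,\Id .
\]
Thus $W_{a,b}=W_{b,a}$ is a bounded, positive, invertible function of $(L,\cL_1,\cL_2)$. It is comparable to $\exp(-\min\{|\log\Theta|,D\})$.

\begin{proposition}\label{L2}
We have $\big\|W_{a,b}^{-1/20}\,U_{a,b}\,W_{a,b}^{-1/20}\big\|_{2\to2}\lesssim1$.
\end{proposition}

\begin{proof}
Since $U_{a,b}^*=U_{b,a}$, the three lines theorem reduces the claim to
\begin{equation}\label{one}
\|U_{a,b}f\|_2\lesssim\|W_{a,b}^{1/10}f\|_2 .
\end{equation}
It suffices to prove \eqref{one} with $L$ replaced by the operator $H$ in \eqref{H}, uniformly in $\mu_1,\mu_2$. So from now on $V(s)=\mu_1e^s+\mu_2e^{2s}$ is a scalar function, $\Lambda=(1+H)^{1/2}$, and $\|\cdot\|$ is the norm of $L^2(\R)$. We have
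\[
V\le V'\le2V,\qquad V''\le4V .
\]
This class of potentials is invariant under translations, so we may take $b=0$. Multiplication by $\chi_0$ is uniformly bounded for the norm $\|\Lambda\cdot\|$ and, by duality, for $\|\Lambda^{-1}\cdot\|$.

Put $S_\tau=H^{-1/2}\sin(\tau\sqrt H)$. For $\phi\in C_c^\infty(-3,3)$, let
\[
u(\tau,\cdot)=S_\tau\phi,\qquad E_\pm=|u_\tau\pm u_s|^2+V|u|^2 .
\]
The function $u$ is smooth and is supported in $|s|\le\tau+3$. The equation $u_{\tau\tau}-u_{ss}+Vu=0$ gives
\[
\partial_\tau E_\pm=\pm\partial_s\big(|u_\tau\pm u_s|^2-V|u|^2\big)\pm V'|u|^2 .
\]
Hence, for every smooth $w$,
\begin{equation}\label{energy}
\frac d{d\tau}\int w(\tau\pm s)E_\pm\,ds=\int\big(2w'(\tau\pm s)V\pm w(\tau\pm s)V'\big)|u|^2\,ds .
\end{equation}

\smallskip\noindent\textbf{Step 1: upward waves.}
Take the minus sign and $w(x)=e^{x/2}$. Since $V\le V'$, the right side of \eqref{energy} is nonpositive. So
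\begin{equation}\label{up}
\int e^{(\tau-s)/2}E_-(\tau,s)\,ds\lesssim\|\phi\|^2\qquad(\tau\ge0).
\end{equation}

\smallskip\noindent\textbf{Step 2: a local bound.}
Let $I=[s_0-3,s_0+3]$. We have
\[
u(\tau,s)=\int_0^\tau(u_\tau-u_s)(\sigma,s+\tau-\sigma)\,d\sigma .
\]
Put $x=2\sigma-\tau-s_0$. The $L^2(I)$ norm of the integrand vanishes for $x<-6$, and it is $O(e^{-x/4}\|\phi\|)$ by \eqref{up}. Hence $\|u(\tau)\|_{L^2(I)}\lesssim\|\phi\|$. Also $\|\sqrt Hu(\tau)\|\le\|\phi\|$.

Fix a real $\zeta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and put $\zeta_c=\zeta(\cdot-c)$. By the above and by translation, $\Lambda\zeta_cS_\tau\zeta_{c'}$ is bounded uniformly in $\tau\geq 0$ and $c,c'\in\R$. Taking adjoints, we obtain
\begin{equation}\label{local}
\|S_\tau\chi_0f\|_{L^2([c-2,c+2])}\lesssim\|\Lambda^{-1}f\|\qquad(\tau\ge0,\ c\in\R).
\end{equation}

\smallskip\noindent\textbf{Step 3: downward waves.}
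Estimate \eqref{one} is trivial for $D\le10$. So assume $D>10$; then $2\ell=a+t\ge8$. Let $f\in C_c^\infty(\R)$ and $\phi=\chi_0f$, so that $U_{a,0}f=\chi_au_\tau(t,\cdot)$.

Use \eqref{energy} with the plus sign and a fixed bump $w\ge0$, supported in $[2\ell-2,2\ell+2]$ and equal to $1$ on $[2\ell-1,2\ell+1]$. It vanishes on the support of $\phi$. Writing $\tau=\ell+x$, we get
\[
\int_{|s-a|\le1}E_+(t,s)\,ds\lesssim\int_{-\ell}^{t-\ell}\mathcal E(x)\,dx,\qquad
\mathcal E(x)=\int_{|s-\ell+x|\le2}V|u(\ell+x,s)|^2ds .
\]
Since $u$ is now supported in $s\le\tau+1$, we have $\mathcal E(x)=0$ for $x<-3/2$. For $x\ge-3/2$, on the domain of integration,
\[
e^{-2x}V(\ell)\lesssim V(s)\lesssim e^{-x}V(\ell),\qquad\tau-s=2x+O(1).
\]
This leads to three bounds:
\[
\mathcal E(x)\lesssim e^{-x}V(\ell)\|\Lambda^{-1}f\|^2,\qquad
\mathcal E(x)\lesssim e^{-x}\|f\|^2,\qquad
\mathcal E(x)\lesssim\frac{e^{2x}}{V(\ell)}\|\Lambda f\|^2 .
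\]
The first follows from \eqref{local}, and the second from \eqref{up}. For the third, integration by parts gives
\[
\|Hu\|^2=\|u_{ss}\|^2+\|Vu\|^2+2\int V|u_s|^2-\int V''|u|^2,
\]
and therefore $\|Vu\|^2\le\|Hu\|^2+4\|\sqrt Hu\|^2\lesssim\|\Lambda f\|^2$.

The first bound is integrable over $x\ge-3/2$. So is the geometric mean of the other two with exponents $3/4$ and $1/4$. Moreover, \eqref{up} gives $\int_{|s-a|\le1}E_-(t,s)\,ds\lesssim e^{-D/2}\|f\|^2$. As $2|u_\tau|^2\le E_++E_-$, we conclude that
\begin{equation}\label{three}
\|U_{a,0}f\|\lesssim e^{-D/4}\|f\|+\min\big\{\|\Theta^{-1/2}f\|,\ \|f\|^{3/4}\|\Theta^{1/2}f\|^{1/4}\big\}.
\end{equation}
By density, this holds whenever the right side is finite.

\smallskip\noindent\textbf{Step 4: summation.}
Decompose $f=\sum_{j=0}^{\lfloor D\rfloor}f_j$ spectrally, with $j\le|\log\Theta|<j+1$ on $f_j$ for $j<\lfloor D\rfloor$, and $|\log\Theta|\ge\lfloor D\rfloor$ on the last piece. Apply \eqref{three} separately to the parts of $f_j$ where $\Theta\ge1$ and where $\Theta<1$. This gives
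\[
\|U_{a,0}f_j\|\lesssim e^{-j/8}\|f_j\|\lesssim e^{-j/40}\|W_{a,0}^{1/10}f\| .
\]
Summing over $j$ proves \eqref{one}.
\end{proof}

\section{Proof of Theorem \ref{main}: the sufficiency part}\label{s4}

The bound for the sine term, and the bound for the cosine term when $t\le1$, are contained in the results of \cite{WY,WYZ} quoted in the introduction. By duality and the spectral theorem, it remains to prove the following.

\begin{proposition}\label{upper}
If $1<p<2$, $\alpha=n\gamma_p$ and $t\ge1$, then $\|\cos(t\sqrt L)f\|_p\lesssim t^{\gamma_p}\|f\|_{L^p_\alpha}$.
\end{proposition}

\begin{proof}
The symbol $W_{a,b}(x)$ of $W_{a,b}$ in the calculus of $(L,\cL_1,\cL_2)$ is a quotient of two polynomials of degree at most two with nonnegative coefficients. Hence
\begin{equation}\label{Wsym}
|x^\beta\partial^\beta W_{a,b}(x)^z|\le C_\beta(1+|z|)^{|\beta|}\,W_{a,b}(x)^{\operatorname{Re}z}\qquad(z\in\mathbb C).
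\end{equation}

\smallskip\noindent\textbf{Step 1: factorization.}
Choose $1<q<p$, and define $\theta\in(0,1)$ by $\gamma_p=(1-\theta)\gamma_q$. Consider the analytic family
\[
W_{a,b}^{-z/20}\,U_{a,b}\,\Lambda^{-(1-z)n\gamma_q}\,W_{a,b}^{-z/20},\qquad0\le\operatorname{Re}z\le1 .
\]
On $\operatorname{Re}z=0$ it is bounded on $L^q$ with polynomial growth in $z$, by Proposition \ref{block}, Lemma \ref{marc} and \eqref{Wsym}. On $\operatorname{Re}z=1$ it is bounded on $L^2$, by Proposition \ref{L2}. Stein's interpolation theorem gives, with $\varepsilon=\theta/20$,
\begin{equation}\label{factor}
U_{a,b}=W_{a,b}^\varepsilon\,B_{a,b}\,W_{a,b}^\varepsilon\,\Lambda^\alpha,\qquad\|B_{a,b}\|_{p\to p}\lesssim1 .
\end{equation}

\smallskip\noindent\textbf{Step 2: square functions.}
Fix $b$ and $x$. When $a$ increases by $1$, the symbol of $\log\Theta$ decreases by at least $1/2$. Also, the values of $D$ are nonnegative, differ by integers, and are each taken at most twice. Therefore $\sum_aW_{a,b}(x)^\varepsilon\lesssim1$.

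By \eqref{Wsym} and Lemma \ref{marc}, the operators $\sum_a\pm W_{a,b}^\varepsilon$ are bounded on $L^p$ and $L^{p'}$, uniformly in the signs. Khintchine's inequality then bounds the square function $(\sum_a|W^\varepsilon_{a,b}f|^2)^{1/2}$ on both spaces. Use Minkowski's inequality for $p<2$, and the inclusion $\ell^2\subset\ell^{p'}$ together with $W_{a,b}=W_{b,a}$ for $p'>2$. We obtain
\[
\sum_a\|W_{a,b}^\varepsilon f\|_p^2\lesssim\|f\|_p^2,\qquad\sum_b\|W_{a,b}^\varepsilon\phi\|_{p'}^{p'}\lesssim\|\phi\|_{p'}^{p'} .
\]
The first sum has at most $2t+5$ terms. So H\"older's inequality gives
\[
\sum_a\|W_{a,b}^\varepsilon f\|_p^p\lesssim t^{1-p/2}\|f\|_p^p .
\]

\smallskip\noindent\textbf{Step 3: summation.}
Let $f,\phi\in C_c^\infty(G)$, and let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Put $f_b=\Lambda^\alpha(\zeta(s-b)f)$ and $\phi_a=\zeta(s-a)\phi$. By \eqref{factor}, H\"older's inequality, Step 2 and \eqref{loc},
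\begin{align*}
|\langle\cos(t\sqrt L)f,\phi\rangle|&=\Big|\sum_{a,b}\langle B_{a,b}W_{a,b}^\varepsilon f_b,W_{a,b}^\varepsilon\phi_a\rangle\Big|\\
&\lesssim\Big(\sum_{a,b}\|W_{a,b}^\varepsilon f_b\|_p^p\Big)^{1/p}\Big(\sum_{a,b}\|W_{a,b}^\varepsilon\phi_a\|_{p'}^{p'}\Big)^{1/p'}\\
&\lesssim t^{1/p-1/2}\,\|f\|_{L^p_\alpha}\|\phi\|_{p'} .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}: the necessity part}\label{s5}

The conditions on $\alpha_0$ and $\alpha_1$ are necessary by \cite{WY,WYZ}. For $\alpha\ge0$, the operator $\Lambda^{-\alpha}\cos(t\sqrt L)$ is self-adjoint and has $L^2$ norm $1$. So its norms on $L^p$ and $L^{p'}$ agree and are at least $1$. The next proposition therefore completes the proof. Its second inequality is due to \cite{WY} on $ax+b$ groups.

\begin{proposition}\label{lower}
Let $2\le p<\infty$ and $\alpha\in\R$. For all large $t$,
\[
\|\cos(t\sqrt L)\|_{L^p_\alpha\to L^p}\gtrsim t^{1/2-1/p},\qquad\|L^{-1/2}\sin(t\sqrt L)\|_{L^p_\alpha\to L^p}\gtrsim t .
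\]
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is a positive integer. If $\fv\ne\{0\}$, let $y_1$ be the first coordinate of $X$ and let $\vartheta=1/2$. Otherwise let $y_1$ be the first coordinate of $Z$ and let $\vartheta=1$. The function $v(t,s)e^{i\xi y_1}$ solves the wave equation if
\[
v_{tt}-v_{ss}+\xi^2e^{2\vartheta s}v=0 .
\]
In the Rindler coordinates $\vartheta^{-1}e^{\vartheta s}(\sinh\vartheta t,\cosh\vartheta t)$ this is the Klein--Gordon equation of mass $\xi$ on the line. By Riemann's formula, the solution with data $(0,\phi)$ is
\[
v(t,s)=\frac12\int_{s-t}^{s+t}J_0(\varrho)\phi(s')\,ds',\qquad
\varrho^2=\frac{2\xi^2}{\vartheta^2}e^{\vartheta(s+s')}\big(\cosh\vartheta t-\cosh\vartheta(s-s')\big).
\]
The solution with data $(\phi,0)$ is $v_t$.

For integers $|b|\le t/2$, take $\phi=\chi_b$ and $\xi=\xi_b=c\,e^{-\vartheta(b+t)/2}$, where $c>0$ is a small constant. For $|s|\le1$ and $|s'-b|\le1$, we then have $1\lesssim\varrho\le1$ and $\partial_t\varrho\sim1$. Hence $-\partial_tJ_0(\varrho)=J_1(\varrho)\,\partial_t\varrho\gtrsim1$, and so
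\begin{equation}\label{big}
|v_t(t,s)|\gtrsim1\qquad(|s|\le1).
\end{equation}

Let $B$ be a ball in $N$, and let $\zeta\in C_c^\infty(N)$ equal $1$ near $\overline B$. For $R$ large in terms of $t$, put
\[
f_b(s,y)=\chi_b(s)\,e^{i\xi_by_1}\,\zeta(e^{-R}\circ y).
\]
Since $e^{\vartheta b}\xi_b\lesssim1$, the derivatives $Y^Jf_b$ with $|J|\le\alpha$ are uniformly bounded. So for all signs $\epsilon_b$,
\[
\Big\|\sum_b\epsilon_bf_b\Big\|_{L^p_\alpha}^p\lesssim t\,e^{QR}.
\]
By finite speed of propagation, the cutoff $\zeta$ does not affect the solution at time $t$ on $[-t,t]\times(e^R\circ B)$ once $R$ is large enough. Averaging over the signs and using \eqref{big}, we find
\[
\E\,\Big\|\cos(t\sqrt L)\sum_b\epsilon_bf_b\Big\|_p^p\ge\int_{[-1,1]\times(e^R\circ B)}\Big(\sum_b|\cos(t\sqrt L)f_b|^2\Big)^{p/2}d\rho\gtrsim t^{p/2}e^{QR}.
\]
This proves the first inequality.

For the second, take $f=\sum_{|b|\le2t+2}\chi_b(s)\zeta(e^{-R}\circ y)$. Again $\|f\|^p_{L^p_\alpha}\lesssim te^{QR}$, while $L^{-1/2}\sin(t\sqrt L)f=t$ on $[-t,t]\times(e^R\circ B)$.
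\end{proof}

\section{Proof of Theorem \ref{weak}}\label{s6}

Let $\alpha=n/2+\varepsilon$ with $\varepsilon\ge0$, let $t\ge4$, and put $F(\lambda)=(1+\lambda^2)^{-\alpha/2}\cos t\lambda$. By \eqref{ker} and \eqref{HC},
\begin{equation}\label{wF}
w_F(r)=2C\int_\R F(\lambda)\,e^{i\lambda r}\,h_r(\lambda)\,\bc(-\lambda)^{-1}d\lambda\qquad(r\ge1).
\end{equation}
Write $w_F=\sum_{j\ge0}w_j$, using an even inhomogeneous dyadic partition of unity in $\lambda$. Integration by parts gives
\begin{equation}\label{wj}
|\partial_r^kw_j(r)|\lesssim2^{j(1+k-\varepsilon)}(1+2^j|r-t|)^{-10}\qquad(r\ge1,\ k=0,1).
\end{equation}
For $r\le1$, insert the definition of $\psi_\lambda(r)$ in \eqref{ker}. Since $|s|\le1$ on the support of $\nu_r$ and $|\bc|^{-2}\in S^n$, integration by parts gives $|w_j(r)|\lesssim2^{-j}$.

\subsection{The case $\alpha>n/2$}
The Marcinkiewicz interpolation theorem gives $\|T\|_{p\to p}\lesssim\|T\|_{L^1\to L^{1,\infty}}^{2\gamma_p}$ for $1<p<2$. So the lower bound follows from Theorem \ref{main}. For $t\le4$, the upper bound follows from the $L^1$ estimates of \cite{MT,MV}.

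Now let $t\ge4$. Choose $0\le\theta\le1$ supported in $[t/2,2t]$, equal to $1$ on $[3t/4,3t/2]$, with $|\theta'|\lesssim1$. Put $T_1=\int\theta(r)w_F(r)M_r\,dr$. By \eqref{wj} and Lemma \ref{mass}, $\|T-T_1\|_{1\to1}\lesssim1$. Let $K$ be the kernel of $T_1$, and let $|y|=(|X|^4/16+|Z|^2)^{1/4}$.

\begin{lemma}\label{horm}
If $g'=(s',y')$, $g''=(s',y'')$ and $|y'^{-1}y''|\le r_0$, then for a large constant $C$,
\[
\int_{|y'^{-1}y|\ge Cr_0}|K(g,g')-K(g,g'')|\,d\rho(g)\lesssim1 .
\]
\end{lemma}

\begin{proof}
By left invariance we may take $g'=e$. Let $r\ge1$ and $R>0$. On the sphere $d(g,e)=r$, the condition $|y|\sim R$ and \eqref{dist} force $e^{s+r}\sim1+e^{2s}+R^4$. So $s$ lies within $O(1)$ of $-r$, $r$ or $4\log R-r$. By Lemma \ref{mass}, $\nu_r(\{|y|\sim R\})\lesssim1$. In polar coordinates this gives, for $\phi\ge0$ supported in $[1,\infty)$,
\begin{equation}\label{shell}
\int_{|y|\sim R}e^{-Qs/2}(A^{-1/2}\phi)(d(g,e))\,d\rho(g)\lesssim\|\phi\|_{L^1(\R)} .
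\end{equation}

Consider the shell $|y|\sim2^lr_0$, with $l$ large. Replacing $y$ by $y''^{-1}y$ changes $|X|^2$ and $Z$ by $O(r_0|y|)$. By \eqref{dist}, $|d(g,e)-d(g,g'')|\lesssim2^{-l}$ whenever one of the two distances is at least $2$.

If $l\ge j$, apply the mean value theorem to $\theta A^{-1/2}w_j$. If $l<j$, estimate the two kernels separately. By \eqref{wj} and \eqref{shell}, the contribution of $w_j$ on this shell is $O(2^{-j\varepsilon}\min\{1,2^{j-l}\})$. This is summable over $j,l\ge0$.
\end{proof}

Let $f\in C_c(G)$ and $\kappa>0$. For each $b\in\Z$, apply the Calder\'on--Zygmund decomposition at height $t^{1/2}\kappa$ to the function $y\mapsto\int_b^{b+1}|f(s,y)|\,ds$, using dyadic cubes in $N$ \cite{Ch2}. This yields cubes $R_{b,i}$ with $\sum_{b,i}|R_{b,i}|\le t^{-1/2}\kappa^{-1}\|f\|_1$. Define
\[
f_{b,i}(s,y)=\mathbf 1_{[b,b+1)}(s)\,\mathbf 1_{R_{b,i}}(y)\Big(f(s,y)-\frac1{|R_{b,i}|}\int_{R_{b,i}}f(s,y')\,dy'\Big)
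\]
and $\tilde f=f-\sum f_{b,i}$. Then $\|\tilde f\|_1\le\|f\|_1$, and $\int_b^{b+1}|\tilde f(s,y)|\,ds\lesssim t^{1/2}\kappa$ for almost every $y$.

Put $\sigma=\min\{\alpha,1\}>1/2$. Operator monotonicity gives $(\Id+L)^{-\sigma}\le(1-\partial_s^2)^{-\sigma}$, and the latter operator has a bounded, exponentially decaying kernel in $s$. Hence
\[
\|T\tilde f\|_2^2\lesssim\sum_b\int_N\Big(\int_b^{b+1}|\tilde f(s,y)|\,ds\Big)^2dy\lesssim t^{1/2}\kappa\|f\|_1 .
\]

Let $\Omega^*$ be the union of the sets $[b-2t,b+2t+1]\times R_{b,i}^*$, where $R^*_{b,i}$ is a large fixed dilate of a ball containing $R_{b,i}$ and of comparable measure. Then $\rho(\Omega^*)\lesssim t^{1/2}\kappa^{-1}\|f\|_1$. The kernel $K$ vanishes for $|s-s'|>2t$, and each $f_{b,i}(s,\cdot)$ has mean zero. So Lemma \ref{horm} and the bound for $T-T_1$ give
\[
\|T(f-\tilde f)\|_{L^1(G\setminus\Omega^*)}\lesssim\|f\|_1 .
\]
By Chebyshev's inequality, $\rho\{|Tf|>\kappa\}\lesssim t^{1/2}\kappa^{-1}\|f\|_1$. This proves (i).\qed

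\subsection{The case $\alpha=n/2$}
Fix a large $t$. By \eqref{wF} and the asymptotics of $\bc$ and $h_r$, for $|r-t|<1$ we have
\begin{equation}\label{sing}
w_F(r)=c_1\Big(\pi\cos\frac{n\pi}4\,\delta_t(r)+\sin\frac{n\pi}4\ \mathrm{p.v.}\frac1{r-t}\Big)+O\Big(\log\frac2{|r-t|}\Big),
\end{equation}
where $c_1>0$ does not depend on $t$. Put $P(\omega)=A(t)^{1/2}e^{Qs(t,\omega)/2}$. As $r\to t$, we have $d\rho=(P(\omega)^2+o(1))\,dr\,d\omega$.

Let $\omega_1$ be the first coordinate of $\omega_\fz$, and set
\[
\Omega=\big\{\omega\in\Sn:\ \omega_0>0,\ e^{-t}\le\omega_1\le\tfrac1{10},\ |\omega_\fz|\le2\omega_1,\ |\omega_\fv|^2\le\omega_1\big\}.
\]
On $\Omega$ we have $1-\omega_0\tanh(t/2)\lesssim\omega_1$. So \eqref{height} gives
\begin{equation}\label{P}
P(\omega)\sim\omega_1^{-Q}\quad\text{on }\Omega,\qquad\int_\Omega P\,d\omega\sim\int_{e^{-t}}^{1/10}\frac{d\omega_1}{\omega_1}\sim t .
\end{equation}

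\smallskip\noindent\textbf{Case 1: $4\nmid n$.}
Let $f$ run through an approximate identity at $e$. For $0<|r-t|<1$, the value $Tf(g(r,\omega))$ tends to $k(r,\omega)=e^{-Qs/2}A(r)^{-1/2}w_F(r)$. By \eqref{sing}, $|k|\sim(P(\omega)|r-t|)^{-1}$ when $r$ is close enough to $t$. Fatou's lemma and \eqref{P} yield
\[
\|T\|_{L^1\to L^{1,\infty}}\ge\liminf_{\kappa\to\infty}\kappa\,\rho\{|k|>\kappa\}\gtrsim\int_{\Sn}P\,d\omega\gtrsim t .
\]

\smallskip\noindent\textbf{Case 2: $4\mid n$.}
Now $T=\pm\pi c_1M_t+T_2$, where $T_2$ is a convolution with an integrable function, and point masses give no information. We use a density whose projections have prescribed heights. Its construction is a random version of the classical Venetian blind iteration. Write $\cR\Phi(\omega,x)=\int_{\omega\cdot\xi=x}\Phi$ for the Radon transform on $\R^{n+1}$.

\begin{lemma}\label{radon}
Let $B_1,\dots,B_J$ be invertible matrices, and let $\Sigma(\omega)=\sum_i|B_i\omega|^{-1}$. There is a random probability density $\Phi\in C_c^\infty(\R^{n+1})$ such that for all $\omega\in\Sn$,
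\[
\E\,\big|\{x:\cR\Phi(\omega,x)>\Sigma(\omega)/4\}\big|\ge c/\Sigma(\omega),
\]
where $c>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Put $I_j(\Phi)=\int\cR\Phi(\omega,x)^jdx$. Fix a radial probability density $\phi\in C_c^\infty$ with $I_2(\phi)=1$, and let $\phi_i$ be its push-forward under $B_i^{\mathsf T}$. Then $I_2(\phi_i)=|B_i\omega|^{-1}$ and $I_3(\phi_i)=I_3(\phi)|B_i\omega|^{-2}$.

Start with $\Phi_1=\phi_1$. Given $\Phi_{i-1}$, draw independent points $\xi_1,\dots,\xi_k$ with density $\Phi_{i-1}$, and put
\[
\Phi_i(\xi)=k^n\sum_{l=1}^k\phi_i(k(\xi-\xi_l)).
\]
Then $\cR\Phi_i(\omega,x)=\sum_l\cR\phi_i(\omega,k(x-\omega\cdot\xi_l))$. Let $a_j$ be the convolution in $x$ of $\cR\Phi_{i-1}(\omega,x)$ with $k\,\cR\phi_i(\omega,kx)^j$. Conditionally on $\Phi_{i-1}$,
\[
\E(\cR\Phi_i)^2=a_2+(1-k^{-1})a_1^2,\qquad\E(\cR\Phi_i)^3\le a_3+3a_1a_2+a_1^3 .
\]
Integrating in $x$ and using Young's inequality, we get
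\begin{align*}
\E I_2(\Phi_i)&\le I_2(\phi_i)+I_2(\Phi_{i-1}),\\
\E I_3(\Phi_i)&\le I_3(\phi_i)+3I_2(\phi_i)I_2(\Phi_{i-1})+I_3(\Phi_{i-1}).
\end{align*}
The first inequality becomes an equality as $k\to\infty$. The convergence is uniform in $\omega$ and in $\Phi_{i-1}$, since $\Phi_{i-1}$ ranges over a bounded subset of $C_c^\infty$. Taking $k$ large at each stage, we obtain $\Phi=\Phi_J$ with $\E I_2(\Phi)\ge\Sigma/2$ and $\E I_3(\Phi)\lesssim\Sigma^2$.

Let $E=\{x:\cR\Phi(\omega,x)>\Sigma/4\}$. Since $I_1(\Phi)=1$, H\"older's inequality gives
\[
\Sigma/4\le\E\int_E(\cR\Phi)^2dx\le(\E I_3(\Phi))^{2/3}(\E|E|)^{1/3},
\]
and the lemma follows.
\end{proof}

We claim that the $B_i$ can be chosen so that $\Sigma\sim P$ on $\Omega$, with constants independent of $t$. Write $(\omega_0,\omega_1)=\varsigma(\cos\theta,\sin\theta)$. On $\Omega$ we have $\varsigma\sim1$ and $P\sim\theta^{-Q}$, and $\theta$ stays in a compact subinterval $I$ of $(0,\pi/2)$. After normalization, the functions
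\[
k_\eta(\theta)=(\sin^2\theta+\eta^2\cos^2\theta)^{-1/2}
\]
form an approximate identity on $\R/\pi\Z$ as $\eta\to0$. Convolve $k_\eta$ with a positive continuous extension of $\theta^{-Q}|_I$, and pass to a Riemann sum. This shows that on $I$ the function $\theta^{-Q}$ is within a factor $2$ of a finite sum $\sum_i\tau_ik_\eta(\theta-\theta_i)$ with $\tau_i>0$. Each term $\varsigma^{-1}\tau_ik_\eta(\theta-\theta_i)$ equals $|B_i\omega|^{-1}$ for a matrix $B_i$ of rank two. A small perturbation makes these matrices invertible, and the claim follows.

Choose $\kappa\sim1$ with $\kappa P\le\Sigma/4$ on $\Omega$. By Lemma \ref{radon} and \eqref{P}, some realization $\Phi$ satisfies
\begin{equation}\label{Phi}
\kappa\int_\Omega P(\omega)^2\,\big|\{x:\cR\Phi(\omega,x)>\kappa P(\omega)\}\big|\,d\omega\gtrsim t .
\end{equation}
In normal coordinates at $e$, let $f_\epsilon(\xi)=\epsilon^{-n-1}\Phi(\xi/\epsilon)$, so that $\|f_\epsilon\|_1\to1$ as $\epsilon\to0$. The distance from $g(t+\epsilon x,\omega)$ to the point $\epsilon\xi$ equals $t+\epsilon(x-\omega\cdot\xi)+O(\epsilon^2)$, locally in $C^1$ as a function of $\xi$. The kernel of $M_t$ is $e^{-Q(s+s')/2}A(t)^{-1/2}\delta_t(d(g,g'))$. Hence
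\[
\epsilon\,M_tf_\epsilon\big(g(t+\epsilon x,\omega)\big)\longrightarrow P(\omega)^{-1}\cR\Phi(\omega,x).
\]
By Fatou's lemma and \eqref{Phi},
\[
\liminf_{\epsilon\to0}\ \frac\kappa\epsilon\,\rho\{M_tf_\epsilon>\kappa/\epsilon\}\gtrsim t .
\]
Finally, split the convolution kernel of $T_2$ into a bounded function and a function of arbitrarily small $L^1$ norm. This shows that $\epsilon^{-1}\rho\{|T_2f_\epsilon|>c/\epsilon\}\to0$ for every $c>0$. Therefore $\|T\|_{L^1\to L^{1,\infty}}\gtrsim t$, and Theorem \ref{weak} is proved.\qed

\end{document}
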